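\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\les}{\lesssim}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\jt}{\langle t\rangle}
\newcommand{\TT}{\mathcal T}
\newcommand{\RR}{\mathcal R}
\newcommand{\CC}{\mathcal C}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title[2D Ericksen--Leslie with unequal Frank constants]{Global regularity and blow-up for the 2D hyperbolic liquid crystal system with unequal Frank constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

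\begin{abstract}
We consider the undamped hyperbolic Ericksen--Leslie system on $\R^2$, with an $\mathbb S^2$-valued director and the full Oseen--Frank energy. We find all Frank constants and all constant directors for which small localized perturbations exist globally, decay, and stay close to a linear wave. The vertical director has this property exactly when the splay and bend constants agree, whatever the twist constant. When they differ, every nonzero compactly supported radial splay profile of small amplitude $\ep$ blows up by time $\exp(C\ep^{-2})$. A non-vertical director has the property exactly when all three constants agree. Wang's global existence theorem concerns one constant and a planar director.

The proof of global existence rests on a form of the director equation in which a single torque term is not a divergence, and on a trace estimate along the twist cone which controls that term.
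\end{abstract}
\maketitle

\section{Introduction}
We study small perturbations of constant states for the hyperbolic Ericksen--Leslie system
\begin{equation}\label{EL}
\left\{\begin{array}{l}
D_tu+\nabla p=\nu\Delta u-\p_j(W_j\cdot\nabla d),\qquad \dv u=0,\\[2pt]
d\times D_t^2d=d\times h,\qquad h:=\p_jW_j-\p_dW .
\end{array}\right.
\end{equation}
Here $x\in\R^2$, $u\in\R^2$, $d\in\mathbb S^2$, $\nu>0$, $D_t=\p_t+u\cdot\nabla$ and $W_j=\p W/\p(\p_jd)$. With the convention $\p_3=0$, the Oseen--Frank energy density $W(d,\nabla d)$ is given by
\[
2W=K_1(\dv d)^2+K_2(d\cdot\curl d)^2+K_3|d\times\curl d|^2+K_0\big[\operatorname{tr}(\nabla d)^2-(\dv d)^2\big].
\]
The positive numbers $K_1,K_2,K_3$ are the splay, twist and bend constants. The last term is a null Lagrangian and affects only the pressure. We take $K_0=\min K_i$, so that $2W\ge K_0|\nabla d|^2$. If $K_1=K_2=K_3$ and $d_3\equiv0$, then \eqref{EL} is the simplified system of \cite{HJZ,W}.

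\subsection{Main difficulty and previous results}
The known small data theory assumes $K_1=K_2=K_3$. Jiang--Luo \cite{JL} obtained global solutions when the director is damped. Without damping, Cai--Wang \cite{CW} and Huang--Jiang--Luo--Zhao \cite{HJLZ} treated three dimensions. In two dimensions and for planar directors, Huang--Jiang--Zhao \cite{HJZ} proved almost global existence. Wang \cite{W} then proved global existence and scattering, by finding a null structure in the elastic force.

The Frank constants of a nematic are in general different. The director equation is then no longer a wave map equation. It is a quasilinear system whose two speeds depend on $d$ itself. Hunter--Saxton \cite{HS} and Al\`i--Hunter \cite{AH} derived asymptotic equations for its splay and twist waves, and \cite{AH} shows that twist waves are linearly degenerate. Cusps form in one dimension, both without flow \cite{GHZ} and in Poiseuille flow \cite{CHL}. Hu--Wang \cite{HW} constructed radial singularities of small energy for the scalar variational wave equation. Li--Witt--Yin \cite{LWY} studied small radial blow-up for a related scalar equation in 2D, and their Remark 2.1 records the asymptotic equations in the variational case. We know of no earlier global regularity theorem for \eqref{EL} with unequal constants.

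\subsection{Main results of this paper}
Fix $d_*\in\mathbb S^2$ and write $d=\exp_{d_*}v$ in normal coordinates, with $v\perp d_*$. We prescribe $(u,v,D_tv)|_{t=0}=(u_0,v_0,v_1)$, where $\dv u_0=0$. A solution is called smooth if $u$, $d-d_*$ and $D_td$ are continuous in time with values in $H^\infty$. Let $v_{lin}$ solve the linearized director equation with data $(v_0,v_1)$.

We call $d_*$ \emph{dispersively stable} if, for all $(u_0,v_0,v_1)\in C_c^\infty$ and all sufficiently small $\ep$, the data $\ep(u_0,v_0,v_1)$ give a global smooth solution with
\begin{equation}\label{stable}
\lim_{t\to\infty}\|(u,d-d_*)(t)\|_{L^\infty}=0,\qquad
\sup_{t\ge0}\|\nabla d(t)-\ep\nabla v_{lin}(t)\|_{L^2}=o(\ep).
\end{equation}

\begin{theorem}\label{class}
Let $\nu,K_1,K_2,K_3>0$. The directors $\pm e_3$ are dispersively stable if and only if $K_1=K_3$. Any other constant director is dispersively stable if and only if $K_1=K_2=K_3$.
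\end{theorem}

For the vertical director both alternatives hold in a stronger form.

\begin{theorem}\label{global}
Let $d_*=e_3$, $K_1=K_3$, $K_2>0$ and $N=60$. Let $(u_0,v_0,v_1)$ be Schwartz functions with
\[
\sum_{|\alpha|\le N+1}\|\br x^{N+2}\p^\alpha(u_0,v_0,v_1)\|_{L^2}\le\ep_0,
\]
where $\ep_0$ is sufficiently small in terms of $\nu,K_1,K_2$. Then \eqref{EL} has a unique global smooth solution, and
\[
\sum_{|\alpha|\le3}\jt^{1/2}\|\p^\alpha(d-e_3,D_td)\|_{L^\infty}+\jt\|\p^\alpha u\|_{L^\infty}\les\ep_0 .
\]
Moreover, there is a solution $v_\infty$ of the linearized equation such that, with $\delta=10^{-5}$,
\begin{equation}\label{scat}
\|(D_tv,\nabla v)(t)-\nabla_{t,x}v_\infty(t)\|_{L^2}\les\ep_0^{3/2}\jt^{-\delta},\qquad t\ge0.
\end{equation}
\end{theorem}

\begin{theorem}\label{blow}
Let $d_*=e_3$ and $K_1\ne K_3$. Let $v_j=f_j(|x|)x/|x|$, $j=0,1$, belong to $C_c^\infty(\R^2)$ and not both vanish. For small $\ep>0$, the smooth solution with data $(0,\ep v_0,\ep v_1)$ has finite lifespan $T_\ep\le\exp(C\ep^{-2})$. It satisfies $|d-e_3|\le C\ep$, while $\limsup_{t\uparrow T_\ep}\|\nabla_{t,x}d(t)\|_{L^\infty}=\infty$.
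\end{theorem}

\begin{remark}
If $K_1=K_2=K_3$, constant rotations of $d$ preserve \eqref{EL}. Theorem \ref{global} then applies to every $d_*$, and in particular to the setting of \cite{W}, with more weights and fewer derivatives on the data. If $K_1\ne K_3$ and $d_*=e_1$, our counterexample to \eqref{stable} has planar data. So the one-constant assumption is necessary for \eqref{stable} in that setting too.
\end{remark}

\begin{remark}
The solutions in Theorem \ref{blow} have $u\equiv0$ by symmetry. For non-vertical directors we prove that \eqref{stable} fails, but we do not decide whether singularities form. As in \cite{W}, the viscous stress is Newtonian.
\end{remark}

\subsection{Hidden null structures}
We rescale time so that $K_1=1$. For planar vectors let $a^\perp=(-a_2,a_1)$ and $a\wedge b=a^\perp\cdot b$. Let $\PP$ be the Leray projection.

Consider the velocity first, and put $m_j=D_td\cdot\p_jd$. We have $\p_j(W_j\cdot\nabla d)=h\cdot\nabla d+\nabla W$ and
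\[
h\cdot\nabla d=D_t^2d\cdot\nabla d=D_tm+m_j\nabla u_j-\tfrac12\nabla|D_td|^2 .
\]
Hence the projected total momentum $w:=u+\PP m$, familiar from the variational theory of complex fluids \cite{Holm}, satisfies
\begin{equation}\label{weq}
(\p_t-\nu\Delta)w=-\nu\Delta\PP m-\PP\big[\p_j(u_j(u+m))+m_j\nabla u_j\big].
\end{equation}
The function $\curl m=\p_1D_td\cdot\p_2d-\p_2D_td\cdot\p_1d$ is a Jacobian. This is a physical space version of the null structure of \cite{W}, and it holds for all Frank constants.

From now until Section \ref{secinst} let $d_*=e_3$, $K_3=1$ and $K_2=1+\beta$. Up to a null Lagrangian, $2W=|\nabla d|^2+\beta\tau^2$ with $\tau=d\cdot\curl d$. Thus $h=\Delta d-\beta(2\tau\curl d+\nabla\tau\times d)$ modulo multiples of $d$. Since $d\times\curl d=-(d\cdot\nabla)d$, we obtain
\begin{equation}\label{ang}
D_t(d\times D_td)=\p_j(d\times\p_jd)+\beta\big[-\nabla\tau+\p_j(\tau d_jd)+\tau\big((d\cdot\nabla)d-d\dv d\big)\big].
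\end{equation}
In normal coordinates $d=(\mathfrak sv,\cos|v|)$, where $\mathfrak s=\sin|v|/|v|$. The horizontal part of $d\times\p d$ is $(\Lambda\p v)^\perp$, where
\[
\Lambda=I-\mathfrak b\,v^\perp\otimes v^\perp,\qquad \mathfrak b=\frac1{|v|^2}\Big(1-\frac{\sin2|v|}{2|v|}\Big)=\frac23+O(|v|^2).
\]
Put
\[
\psi=\Lambda D_tv,\qquad V=(\nabla v,\psi),\qquad \zeta=\p_1v_2-\p_2v_1,\qquad J_j=v\wedge\p_jv .
\]
Then $\tau=\zeta-\mathfrak bJ\cdot v$, and the horizontal part of \eqref{ang} becomes
\[
D_t\psi=\p_j(\Lambda\p_jv)+\beta\big[\nabla^\perp\tau-\p_j(\mathfrak s^2\tau v_jv^\perp)+\mathfrak s^2\tau J\big].
\]
Let $O(v^iV^j)$ denote a finite sum of products of $i$ components of $v$, $j$ components of $V$, and a smooth function of $v$. With $L=\Delta+\beta\nabla^\perp\curl$ we arrive at
\begin{equation}\label{sys}
\p_tv=\psi+F_0,\qquad \p_t\psi=Lv+F_1,\qquad F_1=\p_jH_j+G,
\end{equation}
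where
\begin{equation}\label{non}
\begin{split}
F_0&=-u\cdot\nabla v+\tfrac23(v\wedge\psi)v^\perp+O(v^4V),\\
H_j&=-u_j\psi-\tfrac23J_jv^\perp-\tfrac23\beta(J\cdot v)e_j^\perp-\beta\zeta v_jv^\perp+O(v^4V),\\
G&=\beta\big[\zeta J+O(v^3V^2)\big].
\end{split}
\end{equation}
Let $\Pi_1=I-\PP$ and $\Pi_2=\PP$. The splay part $\Pi_1v$ has speed $c_1=1$, and the twist part $\Pi_2v$ has speed $c_2=\sqrt{1+\beta}$. If $\beta\neq0$, then $v$ is almost parallel to $x$ near the first cone and almost perpendicular to $x$ near the second. The wedge products in \eqref{non} are therefore small everywhere.

\subsection{Ideas and methods of the proof}
We use translations, rotation and scaling, following Klainerman--Sideris \cite{KS}, and we exploit polarization as Sideris \cite{Si} did in elasticity. The 2D multiple speed theorems of \cite{HK,Hi} concern nonlinearities which depend only on derivatives. Here $v$ appears undifferentiated, so we need a low frequency norm $\dot H^{1/2-\kappa}$ even at top order.

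Terms in divergence form are harmless in this norm. The torque $\zeta J$ is not. Near the twist cone it acts on the radial component of $v$ like a scale invariant potential, and a fixed time estimate loses $t^\kappa$. We recover this loss by integrating along the cone, where the radial component is non-resonant for both kinds of wave (Lemma \ref{cone}).

For Theorem \ref{blow} we use characteristic coordinates, as in \cite{GHZ,BZ}. The asymptotic equation is the cubic Hunter--Saxton equation \cite{HS}. It becomes linear for the square root of the Jacobian of the characteristics, and a Laplace transform shows that this square root always changes sign. For non-vertical directors, a wave exerts a total torque which does not decay, and a virial identity then contradicts \eqref{stable}.

\subsection{Main bootstrap assumption}
Let $(r,\theta)$ be polar coordinates and $\omega=x/r$. Let $Z^a$ be a product of $|a|$ operators among $\p_1$, $\p_2$, $S=t\p_t+r\p_r$ and $\Omega$. Here $\Omega$ is the Lie derivative along $\p_\theta$, so $\Omega f=\p_\theta f-f^\perp$ on vector fields. Write $|f|_n=\sum_{|a|\le n}|Z^af|$, and let $P_k$, $k\in\mathbb Z$, be radial Littlewood--Paley projections. Fix
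\[
N_1=50,\quad N_2=40,\quad \kappa_0=10^{-3},\quad\kappa_1=10^{-2},\quad\kappa_2=\tfrac18,\quad\gamma_j=\kappa_j/3,\quad \ep_1=\ep_0^{3/4}.
\]
The letter $\kappa$ always denotes one of the $\kappa_j$. Define
\begin{gather*}
\|f\|_{Y_\kappa}=\big\||D|^{-\frac12-\kappa}\br D^{-\frac12+\kappa}f\big\|_{L^2},\qquad
\|f\|_{\RR}^2=\int_0^\infty\sup_{|x|=r}|f|^2\,dr,\\
X_{n,\kappa}(t)=\sum_{|a|\le n}\|Z^aV\|_{L^2\cap Y_\kappa},\qquad
I_{n,\kappa}(t)=\sum_{|a|\le n}\int_0^t\|Z^aF_0\|_{L^2}+\|Z^aF_1\|_{Y_\kappa}\,ds,\\
\mu_k(t)=\min\{2^{k/2}\jt^{-1/4},\,2^{-3k/2}\jt^{-5/4}\}.
\end{gather*}
The norm $Y_\kappa$ increases with $\kappa$. In Sections \ref{secpre}--\ref{secdec} we assume that, for $t\in[0,T_*]$,
\begin{gather}
\big\||(u,V)|_N\big\|_{L^2}+\big\||\nabla u|_N\big\|_{L^2([0,t]\times\R^2)}+\jt^{1/2}\sup_{k,\,|a|\le N}\|P_kZ^au\|_{L^2}\le\ep_1\jt^\delta,\label{B1}\\
I_{N,\kappa_1}(t)+I_{N_2,\kappa_2}(t)\le\ep_1\jt^\delta,\label{B2}\\
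\big\|\br{t+r}^{1/2}|(v,V)|_{N_2}\big\|_{L^\infty}+\jt^{1/2}\big\||V|_{N_2}\big\|_{\RR}+\sup_{k,\,|a|\le N_1}\mu_k(t)^{-1}\|P_kZ^au\|_{L^2}\le\ep_1 .\label{B3}
\end{gather}
We will replace $\ep_1$ by $C\ep_0$ in all three inequalities.

\subsection{Outline of this paper}
\begin{itemize}
\item Section \ref{secpre} contains the local theory, the pointwise estimates and the cone estimate.
\item Section \ref{secen} improves \eqref{B1}.
\item Section \ref{secdec} improves \eqref{B3} and \eqref{B2}, and proves Theorem \ref{global}.
\item Section \ref{secinst} proves Theorems \ref{blow} and \ref{class}.
\end{itemize}

\section{Preliminary}\label{secpre}
\subsection{Notation and local theory}
Implicit constants may depend on $\nu$ and the $K_i$. We write $\|\cdot\|_p$ for the $L^p(\R^2)$ norm, $k_+=\max\{k,0\}$ and $k_-=\min\{k,0\}$.

For arbitrary $K_i$ and $d_*$, and $|v|<1$, the unknowns $\chi=D_tv$ and $\p_jv$ satisfy
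\begin{equation}\label{sym}
g(v)D_t\chi=A^{ij}(v)\p_i\p_jv+\mathcal B,\qquad D_t\p_jv=\p_j\chi-\p_ju\cdot\nabla v .
\end{equation}
Here $g$ is the round metric and $2W=A^{ij}\p_jv\cdot\p_iv$, with $(A^{ij})$ symmetric and positive definite. The term $\mathcal B$ is quadratic in $(\chi,\nabla v)$, and its coefficients are first derivatives of $g$ and $A$. If $d_*=e_3$, then $g$ and $A$ are even in $v$, so $\mathcal B=O(vV^2)$.

For given $u$, \eqref{sym} is symmetric hyperbolic, and the standard local theory \cite{Ka} applies. Indeed, $u\in L^\infty H^s\cap L^2H^{s+1}$ controls $(v,\chi,\nabla v)$ in $L^\infty H^s$, and the parabolic energy estimate gives the converse. On $[0,T]$ both couplings carry a factor $T^{1/2}$, so the iteration is bounded in $H^s$, $s\ge3$, and contracts in $L^2$. This yields a unique smooth solution. By the Moser inequalities it continues as long as $|v|\le\frac12$ and $\|(u,\nabla u,\chi,\nabla v)\|_\infty$ stays bounded. For data $\ep(u_0,v_0,v_1)$ we have $v/\ep\to v_{lin}$ in $C^1$ on bounded time intervals.

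For Schwartz data, $v$ stays Schwartz. Commuting with $Z^a$ shows that $Z^au\in C_tH^\infty$, and Duhamel's formula gives $\|P_kZ^au\|_2=O(2^k)$ locally in time. So the left sides of \eqref{B1}--\eqref{B3} are continuous in $t$. They are $O(\ep_0)$ at $t=0$.

The operators $Z^a$ commute with $\Pi_i$. Let $Z^a_j$ be obtained from $Z^a$ by replacing $S$ with $S+j$. Then \eqref{sys} gives
\begin{equation}\label{com}
\p_tZ^av=Z_1^a\psi+Z_1^aF_0,\qquad \p_tZ_1^a\psi=LZ^av+Z_2^aF_1 .
\end{equation}
For the heat operator,
\begin{equation}\label{comh}
(\p_t-\nu\Delta)Z^af=Z_1^a(\p_t-\nu\Delta)f+\sum_{|b|<|a|}c_{ab}\Delta Z^bf .
\end{equation}

Let $q_i=r-c_it$ and $q=\min_i|q_i|$. Let $\eta=\frac14\min\{c_1,c_2,|c_1-c_2|\}$ if $\beta\ne0$, and $\eta=\frac14$ if $\beta=0$. Put
\[
\CC_i=\{t\ge1,\ |q_i|\le\eta t\},\qquad \CC=\CC_1\cup\CC_2 .
\]
On $\CC_i$ we have $r\sim t$, and off $\CC_i$ we have $\br{q_i}\sim\br{t+r}$.

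\subsection{Traces and products}
Define
\[
\|f\|_{\TT}=\sup_{r>0}\|f\|_{L^2(|x|=r)},\qquad \|f\|_{\TT^*}=\int_0^\infty\|f\|_{L^2(|x|=r)}\,dr .
\]
Integration in $r$ gives $\|f\|_\TT^2\les\|f\|_2\|\nabla f\|_2$. The trace theorem and scaling give $\|f\|_{L^2(|x|=r)}\les r^\kappa\|f\|_{\dot H^{1/2+\kappa}}$. With duality and H\"older's inequality we obtain
\begin{equation}\label{tr}
\begin{gathered}
\|P_kf\|_\TT\les2^{k/2}\|P_kf\|_2,\qquad \|P_kf\|_2\les2^{k/2}\|f\|_{\TT^*},\qquad \|f\|_\TT\les\|\nabla f\|_{L^2\cap Y_\kappa},\\
\|f\|_{Y_\kappa}\les\|r^\kappa f\|_{\TT^*},\qquad \|\nabla f\|_{Y_\kappa}\les\|f\|_2,\\
\|fg\|_2\le\|f\|_\TT\|g\|_\RR,\qquad\|fg\|_{\TT^*}\le\|f\|_2\|g\|_\RR .
\end{gathered}
\end{equation}
If $\widehat f$ is supported in $|\xi|\sim2^k$, Bernstein's inequality and Sobolev's inequality on circles give
\begin{equation}\label{sob}
|f(x)|\les2^{k/2}(r+2^{-k})^{-1/2}(\|f\|_2+\|\p_\theta f\|_2).
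\end{equation}

By \eqref{B1}, \eqref{B2} and Duhamel's formula for \eqref{com},
\begin{equation}\label{X}
X_{N,\kappa_1}+X_{N_2,\kappa_2}+\big\||v|_N\big\|_\TT\les\ep_1\jt^\delta .
\end{equation}
Let $\EE(t)=\ep_1\jt^{-1/2+\delta}+\||\nabla u|_N\|_2$. Summing over dyadic time intervals in \eqref{B1} gives
\begin{equation}\label{E}
\int_0^t\br s^{-1/2}\EE(s)\,ds+\|\EE\|_{L^2(0,t)}\les\ep_1\jt^\delta .
\end{equation}
Summing over frequencies in \eqref{B1} and \eqref{B3} gives
\begin{equation}\label{u}
\begin{gathered}
\big\||u|_N\big\|_\TT\les\EE,\qquad \big\||u|_{N-1}\big\|_\TT\les\ep_1\jt^{-1/2+\delta},\\
\jt^{1/2}\big\||u|_{N_1}\big\|_2+\jt^{3/4}\big\||u|_{N_1}\big\|_\TT+\jt\big\||u|_{N_1}\big\|_\infty+\jt\big\||\nabla u|_{N_1}\big\|_2\les\ep_1 .
\end{gathered}
\end{equation}

\begin{lemma}\label{prod}
For $|a|\le n\le N$,
\begin{align}
\|Z^aO(V^2)\|_{L^2\cap\TT^*}&\les\ep_1\jt^{-1/2}X_{n,\kappa},\label{p1}\\
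\|Z^aO(v^2V)\|_2+\|Z^aO(vV^2)\|_{L^2\cap\TT^*}&\les\ep_1^2\jt^{-1}X_{n,\kappa},\label{p2}\\
\|Z^aO(v^4V)\|_2+\|Z^aO(v^3V^2)\|_{L^2\cap Y_\kappa}&\les\ep_1^5\jt^{-3/2},\label{p3}\\
\|Z^a(F_0,H)\|_2&\les\ep_1\jt^{-1}X_{n,\kappa}+\ep_1\jt^{-1/2}\big\||u|_n\big\|_\TT .\label{p4}
\end{align}
\end{lemma}
\begin{proof}
In each term of the Leibniz expansion, single out the factor with the most vector fields. The other factors carry at most $N/2$ fields. By \eqref{B3} they are $O(\ep_1\jt^{-1/2})$ in $L^\infty$, and those of type $V$ obey the same bound in $\RR$. If the chosen factor is of type $V$, put it in $L^2$. If it is of type $v$, put it in $\TT$ and pair it with a factor $V$ in $\RR$. To obtain a bound in $\TT^*$, put one more factor $V$ in $\RR$. By \eqref{tr} this proves \eqref{p1} and \eqref{p2}.

In \eqref{p3} there are two more low order factors $v$. They absorb the weight $r^\kappa$ and contribute $\ep_1^2\jt^{-1+\kappa}$, so \eqref{X} gives the claim. For the terms $uV$ in \eqref{p4} we use $L^\infty\times L^2$ or $\TT\times\RR$, together with \eqref{u}.
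\end{proof}

\subsection{Pointwise decay and polarization}
\begin{lemma}\label{decay}
Let $n\le N-1$, $|a|\le n-5$, and
\[
B=X_{n,\kappa_0}+\ep_1\jt^{1/2}\big\||u|_n\big\|_\TT+X_{|a|+1,\kappa}.
\]
Then, for $i=1,2$,
\begin{align}
|\nabla\Pi_iZ^av|+|\Pi_iZ^a\psi|&\les B\br r^{-1/2}\br{q_i}^{-1+\delta},\label{D1}\\
|\Pi_iZ^av|+|\Pi_iZ^a\psi|&\les B\br{t+r}^{-1/2}\br{q_i}^{-\kappa/3}.\label{D2}
\end{align}
If $\beta\ne0$ and $f$ is $Z^av$ or $Z^a\psi$, then
\begin{equation}\label{D3}
\mathbf 1_{\CC_1}|\omega^\perp\cdot f|+\mathbf 1_{\CC_2}|\omega\cdot f|\les B\jt^{-1/2-\kappa/3}.
\end{equation}
\end{lemma}
\begin{proof}
By \eqref{tr}, \eqref{p2} and \eqref{p4},
\begin{equation}\label{Bk}
\|P_kZ^bV\|_2+t\|P_kZ^b(\nabla F_0,F_1)\|_2\les2^{k/2}B,\qquad |b|\le n-1 .
\end{equation}
If $|b|\le|a|+2$, two spare derivatives give an extra factor $2^{-2k_+}$.

We use the following identity of Klainerman--Sideris type. Suppose that $\p_tf=g+F$ and $\p_tg=c^2\Delta f+F'$. Since $x\Delta f=\nabla(x\cdot\nabla f)-\nabla^\perp\p_\theta f$,
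\begin{equation}\label{KS}
(r^2-c^2t^2)\Delta f=x\cdot\big[\nabla(Sf-tF)-\nabla^\perp\p_\theta f\big]-t\big[Sg-tF'\big].
\end{equation}
Let $c=\pm c_i$ and $M\in C_c^\infty(\R^2\setminus0)$. By \eqref{com}, the function $U=M(2^{-k}D)\Pi_i(Z_1^a\psi-\mathrm ic|D|Z^av)$ solves $(\p_t+\mathrm ic|D|)U=\mathcal N$, where $\mathcal N=M(2^{-k}D)\Pi_i(Z_2^aF_1-\mathrm ic|D|Z_1^aF_0)$. Apply \eqref{KS} with
\[
f=\Delta^{-1}U,\qquad F=\Delta^{-1}\mathcal N,\qquad (g,F')=-\mathrm ic|D|(f,F).
\]
The commutator of $S$ or $\p_\theta$ with $M(2^{-k}D)$ is an operator of the same type. So by \eqref{Bk}, both brackets in \eqref{KS} and their $\p_\theta$ derivatives are $O(2^{-k/2-2k_+}B)$ in $L^2$. Applying \eqref{sob} to them and to $U$, and combining the two signs of $c$, we get
\begin{equation}\label{Pk}
2^k|P_k\Pi_iZ^av|+|P_k\nabla\Pi_iZ^av|+|P_k\Pi_iZ^a\psi|\les\frac{2^{k-2k_+}B}{(r+2^{-k})^{1/2}\br{2^kq_i}} .
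\end{equation}
Summation in $k$ gives \eqref{D1}, which contains \eqref{D2} for $\psi$.

For $k\le0$, \eqref{sob} also gives
\begin{equation}\label{Pk2}
|P_k\Pi_iZ^av|\les2^{\kappa k}(r+2^{-k})^{-1/2}X_{|a|+1,\kappa}.
\end{equation}
If $r\ge c_it/2$, we combine \eqref{Pk} and \eqref{Pk2} through $\sum_{k\le0}\min\{2^{\kappa k},\br{2^kq_i}^{-1}\}\les\br{q_i}^{-\kappa/2}$. If $r\le c_it/2$, we use instead
\[
\sum_{k\le0}2^{k/2}\min\{2^{\kappa k},\br{2^kt}^{-1}\}\les\jt^{-\frac12-\frac{\kappa}{2+2\kappa}} .
\]
The terms with $k>0$ are covered by \eqref{Pk}. This proves \eqref{D2}.

On $\CC_1$, the part $\Pi_2f$ satisfies \eqref{D3} by \eqref{D2}. Write $P_k\Pi_1f=\nabla\phi_k$. By \eqref{Bk} and \eqref{sob},
\[
|\omega^\perp\cdot\nabla\phi_k|=r^{-1}|\p_\theta\phi_k|\les Bt^{-1/2}(2^kt)^{-1}.
\]
We use this for $2^k\ge t^{-1/2}$. For smaller $k$ we use $|\nabla\phi_k|\les Bt^{-1/2}2^{\kappa k}$, which follows from \eqref{Pk} or \eqref{Pk2}. On $\CC_2$ we argue in the same way with $P_k\Pi_2f=\nabla^\perp\phi_k$.
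\end{proof}

Taking $n=N-1$ and using \eqref{X} and \eqref{u}, we see that
\begin{equation}\label{lossy}
B\les\ep_1\jt^\delta\quad\text{if }\ |a|\le N-6,\ \kappa=\kappa_1,\quad\text{or if }\ |a|\le N_2-1,\ \kappa=\kappa_2 .
\end{equation}

\subsection{A trace estimate along the twist cone}
For $T>0$ and $|\rho|\le2\eta T$ let $\Sigma_{T,\rho}=\{T\le t\le2T,\ r=c_2t+\rho\}$, with the measure $r\,d\theta\,dt$. On this surface $r\sim T$.

\begin{lemma}\label{cone}
Let $\beta\ne0$, and let $\p_t^2\varphi=L\varphi$ with $\widehat\varphi$ supported in $|\xi|\sim2^k$. Then
\[
\|\omega\cdot\varphi\|_{L^2(\Sigma_{T,\rho})}\les\min\{(2^kT)^{1/2},(2^kT)^{1/4}\}\,2^{-k}\|\nabla_{t,x}\varphi(0)\|_2 .
\]
\end{lemma}
\begin{proof}
The first bound follows from \eqref{tr}. For the second we may rescale to $k=0$ and assume $T\ge1$. For a scalar wave $\phi$ of speed $c$, the energy flux through $\Sigma=\Sigma_{T,\rho}$ has density
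\[
\tfrac12c_2(\phi_t^2+c^2|\nabla\phi|^2)+c^2\phi_t\phi_r .
\]
If $c=c_2$, this controls $|\omega^\perp\cdot\nabla\phi|^2$, which settles $\Pi_2\varphi=\nabla^\perp\phi$. If $c=c_1<c_2$, it controls $|\nabla\phi|^2$, which settles $\Pi_1\varphi=\nabla\phi$.

It remains to treat $\Pi_1\varphi$ when $c_2<c_1$. Consider the operator which maps $f$ to the restriction of $e^{\pm\mathrm ic_1t|D|}M(D)f$ to $\Sigma$, where $M\in C_c^\infty(\R^2\setminus0)$ is radial. By stationary phase, its product with its adjoint has a kernel bounded by
\[
C\br{x-y}^{-1/2}\big\langle|x-y|-c_1|t-s|\big\rangle^{-2},\qquad (t,x),(s,y)\in\Sigma .
\]
Fix $(s,y)$ and the angle $\theta\in[-\pi,\pi]$ between $x$ and $y$. Then $|x-y|\gtrsim T|\theta|$, and $t\mapsto|x-y|$ is Lipschitz with constant $c_2<c_1$. Hence the second factor has a bounded integral in $t$. The kernel therefore has integral at most $CT\int_{-\pi}^\pi\br{T\theta}^{-1/2}d\theta\les T^{1/2}$ over $\Sigma$. Schur's test completes the proof.
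\end{proof}

\section{Energy estimates of the velocity part and the wave part}\label{secen}
\subsection{The velocity field}
Put
\[
\rho_n(t)=\sum_{|a|\le n}\|Z^a(u\otimes(u+m))\|_2+\|Z^a(m_j\nabla u_j)\|_1 .
\]
By \eqref{weq}, \eqref{comh} and Bernstein's inequality, there is $c>0$ such that
\begin{equation}\label{duh}
\begin{split}
\|P_kZ^aw(t)\|_2\les\ep_02^{k_-}e^{-c4^kt}+\int_0^te^{-c4^k(t-s)}\Big[&4^k\sum_{|b|<|a|}\|P_kZ^bw\|_2\\
&+4^k\sum_{|b|\le|a|}\|P_k\PP Z^bm\|_2+2^k\rho_{|a|}\Big]ds .
\end{split}
\end{equation}
Since $m=O(V^2)$, \eqref{p1} and \eqref{tr} give
\begin{equation}\label{m}
\|Z^bm\|_2+2^{-k_-/2}\|P_kZ^bm\|_2\les\ep_1^2\jt^{-1/2+\delta},\qquad|b|\le N .
\end{equation}
By \eqref{B3}, $|m|_{N/2}$ is $O(\ep_1^2\jt^{-1})$ in $L^\infty$. By the $\TT\times\RR$ estimate it is $O(\ep_1^2\jt^{-1/2})$ in $L^2$. Together with \eqref{B1} and \eqref{u}, this yields
\begin{equation}\label{rho}
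\rho_N\les\ep_1\jt^{-1/2}\EE,\qquad \rho_{N_1}\les\ep_1^2\jt^{-3/2+\delta}.
\end{equation}

\begin{lemma}\label{enu}
The terms involving $u$ on the left of \eqref{B1} are $O(\ep_0\jt^\delta)$. Moreover,
\begin{equation}\label{wtop}
\|P_kZ^aw\|_2\les\ep_0\jt^{-1/2+\delta},\qquad |a|\le N,\ k\in\mathbb Z .
\end{equation}
\end{lemma}
\begin{proof}
We have $(\p_t-\nu\Delta)u=-\PP\dv(u\otimes u+O(V^2))$. By \eqref{B1}, \eqref{u} and \eqref{p1}, the $Z^a$ derivatives of this tensor are $O(\ep_1^2\jt^{-1/2+\delta})$ in $L^2$. The energy inequality, \eqref{comh} and induction on $|a|$ bound $\|Z^au(t)\|_2+\|\nabla Z^au\|_{L^2([0,t]\times\R^2)}$ by $C\ep_0\jt^\delta$.

We prove \eqref{wtop} from \eqref{duh}, again by induction on $|a|$. The data term is $O(\ep_0\jt^{-1/2})$. Convolution with $4^ke^{-c4^kt}$ preserves the bound $\jt^{-1/2+\delta}$, uniformly in $k$, so the two sums are acceptable by \eqref{m}. The kernel $2^ke^{-c4^kt}$ is $O(t^{-1/2})$ and is bounded in $L^2(0,\infty)$. For $t\ge1$, the term containing $\rho_N$ is therefore at most
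\[
Ct^{-1/2}\int_0^{t/2}\rho_N\,ds+C\|\rho_N\|_{L^2(t/2,t)}\les\ep_1^2t^{-1/2+\delta},
\]
by \eqref{rho} and \eqref{E}. For $t\le1$ the $L^2$ bound of the kernel suffices. This proves \eqref{wtop}. The same bound for $u=w-\PP m$ follows from \eqref{m}.
\end{proof}

\subsection{The wave part}
\begin{lemma}\label{env}
We have $\||V|_N\|_2\les\ep_0\jt^\delta$.
\end{lemma}
\begin{proof}
Since $\chi-\psi=O(v^2V)$, by \eqref{p2} it suffices to estimate $\widetilde V=(\chi,\nabla v)$. Multiply the first equation in \eqref{sym} by $g^{-1}$, and apply $Z^a_1$ to both equations. We have $g^{-1}A=A(0)+O(v^2)$, and $A(0)$ is isotropic. So $Z^a\widetilde V$ solves a system with the same principal part. Its source is a sum of terms
\[
Z^bO(v^2)\,\nabla Z^c\widetilde V,\quad Z^bu\,\nabla Z^c\widetilde V\quad(|c|\le N-1),\qquad \nabla Z^bu\,Z^c\widetilde V,\qquad Z^bO(vV^2),
\]
with $|b|+|c|\le N$. The argument of Lemma \ref{prod} bounds the first and last of these by $\ep_1^3\jt^{-1+\delta}$ in $L^2$. The other two are bounded by
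\[
\big\||u|_{N/2+1}\big\|_\infty\ep_1\jt^\delta+\Big(\big\||u|_N\big\|_\TT+\big\||\nabla u|_N\big\|_2\Big)\ep_1\jt^{-1/2}\les\ep_1\jt^{-1/2}\EE .
\]
Let $E_a$ be the energy of $Z^a\widetilde V$ defined by the symmetrizer $\operatorname{diag}(g,A)$. The derivatives $D_t$ and $\nabla$ of the symmetrizer are $O(|v||V|)=O(\ep_1^2\jt^{-1})$. Since $\dv u=0$, we get $\frac d{dt}E_a^{1/2}\les\ep_1\jt^{-1/2}\EE$. Now apply \eqref{E}.
\end{proof}

\section{Decay and low frequency estimates}\label{secdec}
\subsection{Decay of the velocity field}
\begin{lemma}\label{decu}
For $|a|\le N_1$ and all $k$, we have $\|P_kZ^au\|_2\les\ep_0\mu_k(t)$.
\end{lemma}
\begin{proof}
The function $Z^a\curl m$ is a sum of Jacobians, and a Jacobian equals $r^{-1}(f_rg_\theta-f_\theta g_r)$. By Lemma \ref{decay} and \eqref{lossy},
\[
|Z^a\curl m|\les\br r^{-1}|v|_{N_1+1}|V|_{N_1+1}\les\ep_1^2\jt^{-1/2+2\delta}\br r^{-3/2}\br q^{-1+\delta}.
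\]
Hence $\|P_k\PP Z^am\|_2\les\ep_1^22^{-k}\jt^{-3/2+3\delta}$. Together with \eqref{m}, this gives
\begin{equation}\label{mlow}
\|P_k\PP Z^am\|_2\les\ep_1^2\mu_k(t)
\end{equation}
for $2^k\le\jt^{2/5}$. For $2^k\ge\jt^{2/5}$ we have $2^{-5k}\jt^{-1/2+\delta}\les\mu_k(t)$. In that range, \eqref{m} and \eqref{wtop} with five more derivatives give both \eqref{mlow} and
\begin{equation}\label{wlow}
\|P_kZ^aw\|_2\les\ep_0\mu_k(t).
\end{equation}

For $2^k\le\jt^{2/5}$ we prove \eqref{wlow} by induction on $|a|$. Splitting the integrals at $t/2$, we find
\begin{gather*}
\int_0^t4^ke^{-c4^k(t-s)}\mu_k(s)\,ds\les\mu_k(t),\\
\int_0^t2^ke^{-c4^k(t-s)}\br s^{-3/2+\delta}ds\les2^ke^{-c4^kt/2}+\min\{2^kt,2^{-k}\}\jt^{-3/2+\delta}\les\mu_k(t).
\end{gather*}
The last inequality also covers the data term in \eqref{duh}. So \eqref{duh}, \eqref{rho} and \eqref{mlow} give \eqref{wlow}, and the lemma follows.
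\end{proof}

\subsection{Decay of the wave part}
\begin{lemma}\label{decv}
We have $X_{N_1,\kappa_0}\les\ep_0$. Consequently,
\begin{equation}\label{sharp}
\eqref{D1}\text{ and }\eqref{D2}\text{ hold with }B=\ep_0\text{ and }\kappa=\kappa_0,\text{ for }|a|\le N_1-5 .
\end{equation}
\end{lemma}
\begin{proof}
The second statement follows from the first, \eqref{u}, and Lemma \ref{decay} with $n=N_1$. For the first it suffices, by Duhamel's formula, to show that
\begin{equation}\label{int}
\sum_{|a|\le N_1}\|Z^a(\nabla F_0,F_1)\|_{L^2\cap Y_{\kappa_0}}\les\ep_1^2\jt^{-1-\delta}.
\end{equation}
We use Lemma \ref{decay} with $\kappa=\kappa_1$ and \eqref{lossy}. The quintic terms are covered by \eqref{p3}. By \eqref{D1}, $|V|_{N_1+1}$ is $O(\ep_1\jt^{-1/2+\delta})$ in $\RR\cap L^\infty$. So \eqref{u} gives $\|Z^a(uV)\|_{H^1}\les\ep_1^2\jt^{-5/4+\delta}$, which covers the terms containing $u$. Only the cubic terms remain.

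\medskip
\noindent\textbf{Step 1.} The case $\beta\ne0$.
\medskip

We have to estimate
\[
\mathcal K_1=(v\wedge\psi)v^\perp,\quad\mathcal K_2=J\otimes v^\perp,\quad\mathcal K_3=J\cdot v,\quad\mathcal K_4=\p_j(\zeta v_jv^\perp),\quad\mathcal K_5=\zeta J .
\]
These trilinear forms are rotation covariant, so $Z^a\mathcal K_l$ is a sum of the same forms evaluated at $Z^bv$ and $Z^b\psi$. Let $j=1$ for $l\le4$, and $j=2$ for $l=5$. We claim that on $\CC$, for $|a|\le N_1+1$,
\begin{equation}\label{null}
|Z^a\mathcal K_l|\les\ep_1^3t^{-3/2+3\delta}\min\{t^{-\gamma_1},\br q^{-(1-\delta)j}\}.
\end{equation}
The second bound holds because there are at least $j$ factors of type $V$. For $l\ne4$, the first bound follows from \eqref{D3}, applied to the wedge product. For $l=4$ on $\CC_1$, it follows from \eqref{D1}, since $\zeta=\curl\Pi_2v$. For $l=4$ on $\CC_2$ we write
\[
\mathcal K_4=\zeta v^\perp\dv\Pi_1v+\big[(\omega\cdot v)\p_r+r^{-1}(\omega^\perp\cdot v)\p_\theta\big](\zeta v^\perp)
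\]
and use \eqref{D1} and \eqref{D3}. This proves \eqref{null}.

Off $\CC$, the factors of type $v$ are $O(\ep_1\jt^\delta\br{t+r}^{-1/2})$, and those of type $V$ are $O(\ep_1\jt^\delta\br r^{-1/2}\br{t+r}^{-1+\delta})$. This region contributes $O(\ep_1^3\jt^{-3/2+4\delta})$ to both norms below. Integrating \eqref{null}, we obtain
\[
\|Z^a\mathcal K_l\|_2\les\ep_1^3\jt^{-1-\gamma_1/2+4\delta},\qquad
\|r^{\kappa_0}Z^a\mathcal K_5\|_{\TT^*}\les\ep_1^3\jt^{-1+\kappa_0-\gamma_1/2+4\delta}.
\]
The terms $\mathcal K_1,\mathcal K_2,\mathcal K_3$ enter \eqref{int} under a derivative, so by \eqref{tr} these bounds suffice for them and for $\mathcal K_5$. Finally, $\|Z^a\mathcal K_4\|_{\dot H^{-1}}\les\ep_1^3\jt^{-1+\delta}$ by \eqref{p2}. Interpolation with the $L^2$ bound gives $\|Z^a\mathcal K_4\|_{Y_{\kappa_0}}\les\ep_1^3\jt^{-1-\delta}$. This proves \eqref{int}.

\medskip
\noindent\textbf{Step 2.} The case $\beta=0$.
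\medskip

Here we replace $\psi$ by $\chi$. This is harmless: by Lemma \ref{decay} and the $L^2\times\RR$ estimate, $Z^a(\chi-\psi)$ is $O(\ep_1^3\jt^{-1/4})$ in $L^2\cap Y_{\kappa_0}$. The pair $(v,\chi)$ solves \eqref{sys} with $F_0=-u\cdot\nabla v$, $H_j=-u_j\chi$ and
\[
G=-\Gamma(v)(\chi,\chi)+\Gamma(v)(\p_jv,\p_jv),
\]
where $\Gamma=O(v)$ denotes the Christoffel symbols of $g$. The null form $Q_0(f,f')=f_tf'_t-\nabla f\cdot\nabla f'$ is preserved by the vector fields, and each of its terms contains a derivative $\p_t+\p_r$ or $r^{-1}\p_\theta$. Since $t(\p_t+\p_r)=S-q_1\p_r$, these derivatives of $Z^bv$, $|b|\le N_1$, are $O(\ep_1t^{-3/2+2\delta})$ on $\CC$. So is $Z^b(\chi-\p_tv)$, by \eqref{u}. Hence for $|a|\le N_1$ the term $Z^aG$ obeys the bounds used for $Z^a\mathcal K_5$ in Step 1, and \eqref{int} follows.
\end{proof}

\subsection{The estimate of $I_{n,\kappa}$}
In this subsection $(n,\kappa)$ is either $(N,\kappa_1)$ or $(N_2,\kappa_2)$.

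\begin{lemma}\label{key}
Let $\beta\ne0$, $|a|\le n$ and $\ell>1$. Then
\[
\int_0^ts^{-1}\big\|r^\kappa\mathbf 1_{\CC_2}\br{q_2}^{-\ell}\,\omega\cdot Z^av(s)\big\|_{\TT^*}\,ds\les_\ell\ep_1\jt^\delta .
\]
\end{lemma}
\begin{proof}
Let $1\le T\le t$, let $\Sigma$ be the part of $\Sigma_{T,\rho}$ before time $t$, and put $\sigma=\frac12-\kappa\in[\frac38,\frac12)$. By \eqref{com}, $P_kZ^av$ is a superposition of free waves cut off in time. Lemma \ref{cone} and \eqref{B2} give
\[
\|\omega\cdot P_kZ^av\|_{L^2(\Sigma)}\les\min\{(2^kT)^{1/2},(2^kT)^{1/4}\}\,2^{-\sigma k_-}\ep_1T^\delta .
\]
Since $\frac14<\sigma<\frac12$, the sum over $k\le0$ is $O(\ep_1T^{\sigma+\delta})$. The sum over $1<2^k\le T^{1/3}$ is $O(\ep_1T^{1/3+\delta})$. For larger $k$, \eqref{tr} and \eqref{B1} give the bound $\ep_12^{-k/2}T^{1/2+\delta}$, whose sum is again $O(\ep_1T^{1/3+\delta})$. Thus $\|\omega\cdot Z^av\|_{L^2(\Sigma)}\les\ep_1T^{\sigma+\delta}$.

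By the Cauchy--Schwarz inequality in time, the interval $[T,2T]$ contributes at most
\[
CT^{\kappa-1}\int_{|\rho|\le2\eta T}\br\rho^{-\ell}\,T^{1/2}\ep_1T^{\sigma+\delta}\,d\rho\les\ep_1T^\delta .
\]
Summing over dyadic $T$ proves the lemma.
\end{proof}

\begin{lemma}\label{low}
We have $I_{n,\kappa}(t)\les\ep_1^2\jt^\delta$.
\end{lemma}
\begin{proof}
By \eqref{p4}, \eqref{X} and \eqref{u}, $\|Z^a(F_0,H)\|_2\les\ep_1\jt^{-1/2}\EE$. In view of \eqref{E}, \eqref{tr} and \eqref{p3}, only $\beta\zeta J$ remains, and we may assume $\beta\ne0$. We must estimate in $L^1_tY_\kappa$ the terms
\[
\mathcal G=\zeta_1\,f_2\wedge\nabla f_3,\qquad \zeta_1=\curl f_1,\qquad f_l=Z^{a_l}v,\qquad |a_1|+|a_2|+|a_3|\le n .
\]
Write $\|K\|_*=\int_0^\infty r^\kappa\sup_{|x|=r}|K|\,dr$. By \eqref{X},
\begin{equation}\label{star}
\|r^\kappa Kf_l\|_{\TT^*}\les\ep_1\jt^\delta\|K\|_* .
\end{equation}

\medskip
\noindent\textbf{Step 1.} The case $|a_1|,|a_3|\le N_2$. This is the only case if $n=N_2$.
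\medskip

We apply \eqref{sharp} to $f_1$ and $f_3$. Off $\CC_2$ we have $|\zeta_1|\les\ep_0\br r^{-1/2}\br{t+r}^{-1+\delta}$. On $\CC_2$,
\[
|\omega\cdot\p_jf_3|\les|\dv\Pi_1f_3|+r^{-1}|\p_\theta f_3|\les\ep_0t^{-3/2+\delta}.
\]
Expanding the wedge product in the frame $(\omega,\omega^\perp)$, we obtain
\[
|\mathcal G|\les\ep_0^2\,t^{-1}\mathbf 1_{\CC_2}\br{q_2}^{-2+2\delta}|\omega\cdot f_2|+\ep_0^2\br r^{-1}\br{t+r}^{-1+\delta}\br q^{-1+\delta}|f_2| .
\]
Lemma \ref{key} controls the first term. The coefficient of $|f_2|$ in the second has $*$-norm $O(\ep_0^2\jt^{-2+\kappa+2\delta})$, so \eqref{star} gives an integrable bound.

In the other two cases $\kappa=\kappa_1$, and two of the factors carry fewer than $20$ vector fields. To these we may apply both \eqref{sharp} and the second case of \eqref{lossy}.

\medskip
\noindent\textbf{Step 2.} The case $|a_1|>N_2$.
\medskip

On $\CC$, \eqref{D3} gives $|f_2\wedge\nabla f_3|\les\ep_1^2t^{-1+\delta}\min\{t^{-\gamma_2},\br q^{-1+\delta}\}$. Off $\CC$ this quantity is $O(\ep_0^2\br r^{-1/2}\br{t+r}^{-3/2+\delta})$. Hence
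\[
\|r^{\kappa_1}\mathcal G\|_{\TT^*}\le\|\zeta_1\|_2\|r^{\kappa_1}f_2\wedge\nabla f_3\|_\RR\les\ep_1^3\jt^{-1+\kappa_1-\gamma_2/2+3\delta},
\]
which is integrable.

\medskip
\noindent\textbf{Step 3.} The case $|a_3|>N_2$.
\medskip

Write $\mathcal G_j=\p_j(\zeta_1f_2\wedge f_3)-K\wedge f_3$, where $K=\p_j(\zeta_1f_2)$. The first term is bounded in $Y_{\kappa_1}$ by $\|\zeta_1\|_\RR\|f_2\|_\infty\|f_3\|_\TT\les\ep_1^3\jt^{-1+\delta}$, which suffices. Off $\CC_2$,
\[
|K|\les\ep_1^2\jt^\delta\br r^{-1/2}\br{t+r}^{-3/2+\delta}\br q^{-\gamma_2}.
\]
On $\CC_2$ we have $|K\wedge f_3|\le|K||\omega\cdot f_3|+|\omega\cdot K||f_3|$, with
\[
|K|\les\ep_0^2t^{-1}\br{q_2}^{-1-\gamma_0+\delta},\qquad|\omega\cdot K|\les\ep_1^2t^{-1-\gamma_2+\delta}\br{q_2}^{-1+\delta}.
\]
Since $\gamma_0>\delta$, Lemma \ref{key} controls $|K||\omega\cdot f_3|$ on $\CC_2$. The two remaining coefficients have $*$-norm $O(\ep_1^2\jt^{-1+\kappa_1-\gamma_2+2\delta})$, so \eqref{star} again gives an integrable bound.
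\end{proof}

\subsection{Proof of Theorem \ref{global}}
Lemmas \ref{enu} and \ref{env} improve \eqref{B1}, and Lemma \ref{low} improves \eqref{B2}. Lemma \ref{decu} and \eqref{sharp} improve \eqref{B3}. By continuity and the continuation criterion, the solution is global and the improved bounds hold for all time. They contain the stated decay estimates. Integrating \eqref{int} from $t$ to $\infty$ in Duhamel's formula, and using \eqref{p2} for $\chi-\psi$, gives \eqref{scat}.\qed

\section{Blow-up and failure of stability}\label{secinst}
\subsection{The asymptotic equation}
\begin{lemma}\label{sign}
Let $\lambda\ne0$. Let $F\in C^\infty(\R)$ vanish on $[M,\infty)$, and suppose that $F'$ takes both signs in $(-M,M)$. Then the solution of
\begin{equation}\label{Y}
\p_sY(s,\xi)=-\lambda F'(\xi)\int_\xi^MF'(\xi')Y(s,\xi')\,d\xi',\qquad Y(0,\xi)=1,
\end{equation}
is negative at some point of $(0,\infty)\times[-M,M]$.
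\end{lemma}
\begin{proof}
Suppose that $Y\ge0$. The operator on the right of \eqref{Y} is of Volterra type, so its exponential series gives $|Y|\le e^{C\sqrt s}$. Put $E(\xi)=\int_\xi^M(F')^2$, and define $g$ almost everywhere on $(0,E(-M))$ by $g(E(\xi))=1/F'(\xi)$. Then $\int g^2\le2M$. Also $|g(e)|\to\infty$ as $e\downarrow0$, because $F'$ vanishes at the right end of its support. Solving the transformed equation, we find that for $\operatorname{Re}p>0$ the Laplace transform of $Y$ is given by
\begin{equation}\label{lap}
p\widetilde Y(p,\xi)=1-\frac\lambda pF'(\xi)\int_0^{E(\xi)}g(e)\exp\Big(-\frac\lambda p(E(\xi)-e)\Big)de .
\end{equation}

Let $\lambda>0$. Fix $\xi$ with $F'(\xi)\ne0$, and put $\Phi(e)=F'(\xi)g(E(\xi)-e)\mathbf 1_{0<e<E(\xi)}$. This function is integrable and unbounded. It is smooth for small $e\ge0$, with $\Phi(0)=1$. With $z=\lambda/p$, \eqref{lap} reads $p\widetilde Y=1-z\widetilde\Phi(z)$, and the right side is $O(1/z)$ as $z\to+\infty$. Hence $\widetilde Y$ stays bounded as $p\downarrow0$. Since $Y\ge0$, it is then bounded on the whole right half plane. By continuity, $\widetilde\Phi(z)=z^{-1}+O(|z|^{-2})$ on the imaginary axis. So $\Phi-\exp(-e)\mathbf 1_{e>0}$ has an integrable Fourier transform and is bounded, a contradiction.

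Let $\lambda<0$. Choose $\xi_\pm$ with $\pm F'(\xi_\pm)>0$, and let $E_*=\min E(\xi_\pm)>0$. The inequalities $\widetilde Y(p,\xi_\pm)\ge0$ and \eqref{lap}, with $z=|\lambda|/p$, show that
\[
\Psi(z)=\int_0^{E_*}g(e)\exp(z(E_*-e))\,de
\]
is bounded below and above for $z\ge1$. This entire function has exponential type. It is also bounded on the imaginary axis, and it tends to zero as $z\to-\infty$. By the Phragm\'en--Lindel\"of principle in the four quadrants and Liouville's theorem, $\Psi\equiv0$. Thus $g=0$ on $(0,E_*)$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{blow}}
The system and the data are $O(2)$-equivariant. By uniqueness, $u$ is radial and divergence free, hence zero, and $d=(\omega\sin f,\cos f)$ with $f=f(t,r)$. Conservation of energy gives
\[
1-\cos f\le\frac12\int_0^\infty\Big(f_r^2+\frac{\sin^2f}{r^2}\Big)r\,dr\les\ep^2 .
\]
So $|f|\les\ep$. By the continuation criterion, it remains only to bound the lifespan.

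Let $c(f)^2=\cos^2f+K_3\sin^2f$. Up to a null Lagrangian, $2W=c^2f_r^2+r^{-2}\sin^2f$, and therefore
\[
f_{tt}-c(cf_r)_r-\frac{c^2}rf_r+\frac{\sin f\cos f}{r^2}=0 .
\]
Put
\[
R=\sqrt r(f_t+cf_r),\quad Q=\sqrt r(f_t-cf_r),\quad \alpha=\frac{c'(f)}{4c\sqrt r},\quad \varpi=r^{-3/2}\sin f\cos f .
\]
Then
\[
(\p_t-c\p_r)R=\alpha(R^2-Q^2)-\frac{cQ}{2r}-\varpi,\qquad(\p_t+c\p_r)Q=\alpha(Q^2-R^2)+\frac{cR}{2r}-\varpi .
\]

The components of $v_{lin}=f_{lin}\omega$ solve the free wave equation with $C_c^\infty$ data. We use the following facts about the Friedlander radiation field \cite[Section 6.2]{Ho}. There is a smooth function $F\not\equiv0$, which vanishes for large $\xi$ and tends to zero as $\xi\to-\infty$, such that $\sqrt rf_{lin}-F(r-t)$ and its first derivatives tend to zero as $t\to\infty$, uniformly for bounded $r-t$. In particular $F'$ takes both signs.

Choose $M$ so that the data are supported in $r\le M$ and Lemma \ref{sign} applies, with $\lambda=(K_3-1)/2$. Choose $s_1$ with $\min_\xi Y(s_1,\xi)<0$. Note that $f=0$ for $r\ge t+M$. Since $f/\ep\to f_{lin}$ on bounded time intervals, there is $t_0=t_0(\ep)\le1/\ep$, tending to infinity, such that
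\[
Q(t_0,t_0+\xi)=-2\ep F'(\xi)+o(\ep),\qquad R(t_0,t_0+\xi)=o(\ep),\qquad|\xi|\le M .
\]

Suppose that the solution is smooth up to $t_1=t_0\exp(s_1/\ep^2)$. For $|\xi|\le M$ let $r(t,\xi)$ solve $\p_tr=c$ with $r(t_0,\xi)=t_0+\xi$. Smoothness implies that $y=(\p_\xi r)^{1/2}$ is positive. With $\Theta=Qy$, we have in the coordinates $(t,\xi)$
\begin{equation}\label{char}
\p_ty=\alpha(Ry-\Theta),\quad \p_t\Theta=\alpha R(\Theta-Ry)+y\Big(\frac{cR}{2r}-\varpi\Big),\quad f=\int_\xi^M\frac{y(\Theta-Ry)}{2c\sqrt r}\,d\xi'.
\end{equation}
Along an incoming characteristic, $dt=-y^2d\xi/(2c)$, and so
\begin{equation}\label{inc}
-2c\frac{dR}{d\xi}=\alpha(R^2y^2-\Theta^2)-\frac{c}{2r}y\Theta-y^2\varpi .
\end{equation}

Let $A=2\sup_{s\le s_1,\,|\xi|\le M}|Y|+4\sup_{|\xi|\le M}|F'|$. Assume, as a bootstrap, that $y\le A$, $|\Theta|\le A\ep$ and $|R|\le\ep$. Then
\[
r=t+O(1),\qquad f=O(\ep t^{-1/2}),\qquad \alpha=\frac{\lambda f}{2\sqrt t}(1+o(1))=O(\ep/t),\qquad\varpi=O(\ep/t^2).
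\]
Traced backward, an incoming characteristic reaches $t=t_0$ or $\xi=M$ within bounded time, and $R=0$ at $\xi=M$. So \eqref{inc} gives $|R|\les\ep/t+o(\ep)\mathbf 1_{t\le t_0+C}$. By \eqref{char},
\[
\Theta=-2\ep F'+o(\ep),\qquad \sqrt t\,f=-\ep\int_\xi^MF'y\,d\xi'+o(\ep).
\]
In the time $s=\ep^2\log(t/t_0)$, the function $y$ therefore solves \eqref{Y} up to a uniform error $o(1)$. Gr\"onwall's inequality gives $y=Y+o(1)$. This closes the bootstrap on $[t_0,t_1]$, and it contradicts $y>0$ at $t=t_1$. Hence $T_\ep\le t_1\le\exp(C\ep^{-2})$.\qed

\subsection{Proof of Theorem \ref{class}}
By \eqref{scat} at $t=0$, the waves $v_\infty$ and $\ep v_{lin}$ differ by $O(\ep^{3/2})$ in energy norm. So Theorems \ref{global} and \ref{blow}, with the symmetry $d\mapsto-d$, settle the case $d_*=\pm e_3$. If $K_1=K_2=K_3$, a constant rotation of $d$ reduces every $d_*$ to $e_3$. It remains to disprove \eqref{stable} when $d_*\ne\pm e_3$ and $K_i\ne K_3$ for some $i\in\{1,2\}$.

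Choose $a\in\R^3$ so that $b=a\times d_*$ is nonzero and horizontal. Let $R_s$ be the rotation group generated by $a\times$, and put $\mathcal Q(d,\nabla d)=\p_sW(R_sd,R_s\nabla d)|_{s=0}$. This is a quadratic form in $\nabla d$, with coefficients smooth in $d$. The director equation gives
\begin{equation}\label{torque}
\frac d{dt}\int a\cdot(d\times D_td)\,dx=\int h\cdot(a\times d)\,dx=-\int\mathcal Q(d,\nabla d)\,dx .
\end{equation}

Take $u_0=0$, $v_1=0$ and a real $\varphi\in C_c^\infty$. Let $v_0=\nabla\varphi-(d_*\cdot\nabla\varphi)d_*$ if $i=1$, and $v_0=d_*\times\nabla\varphi$ if $i=2$. We identify $\xi\in\R^2$ with $(\xi,0)$, put $\xi_s=R_s^{-1}\xi$, and use the unitary Fourier transform. For $v\perp d_*$,
\[
2\int W(R_sd_*,R_s\nabla v)\,dx=\int K_1|\xi_s\cdot\widehat v|^2+K_2|(d_*\times\xi_s)\cdot\widehat v|^2+K_3(\xi_s\cdot d_*)^2|\widehat v|^2\,d\xi .
\]
At $s=0$, the vector $\widehat v_0$ is an eigenvector of this form. Hence $\widehat v_{lin}=\cos(t\lambda_i(\xi))\widehat v_0$, where $\lambda_i^2=K_i|\xi|^2+(K_3-K_i)(\xi\cdot d_*)^2$. For $v=v_{lin}$ the integrand equals $[K_i|\xi|^2+(K_3-K_i)(\xi\cdot R_sd_*)^2]|\widehat v|^2+O(s^2)$. By the Riemann--Lebesgue lemma,
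\[
\lim_{t\to\infty}\int\mathcal Q(d_*,\nabla v_{lin})\,dx=\frac{K_3-K_i}2\int(\xi\cdot d_*)(\xi\cdot b)|d_*\times\xi|^2|\widehat\varphi|^2\,d\xi=:\ell .
\]
The polynomial in this integral is even and nonzero, because $d_*$ is not vertical. We choose $\varphi$ so that $\ell\ne0$. After changing the sign of $a$, we may assume $\ell<0$.

Suppose that \eqref{stable} holds, and fix a small $\ep$. The total energy is nonincreasing, so $\|D_td\|_2$ is bounded. The velocity is bounded, and
\[
D_t\big(\tfrac12|D_td|^2+W\big)=\p_j(W_j\cdot D_td)-\p_ju\cdot(W_j\cdot\nabla d).
\]
The usual local energy argument shows that $d=d_*$ for $r\ge C\jt$. By \eqref{stable} and \eqref{torque}, $\int a\cdot(d\times D_td)\,dx\ge|\ell|\ep^2t/2$ for large $t$. Since $\dv u=0$, it follows that, for large $t$,
\[
\frac d{dt}\int a\cdot(d_*\times d)\,dx\ge\int a\cdot(d\times D_td)\,dx-Ct\|d-d_*\|_\infty\|D_td\|_2\ge\frac{|\ell|\ep^2t}4 .
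\]
On the other hand, $|\int a\cdot(d_*\times d)\,dx|\le Ct^2\|d-d_*\|_\infty=o(t^2)$. This contradiction proves the theorem.\qed

\begin{thebibliography}{99}
\bibitem{AH} G. Al\`i, J. K. Hunter, Orientation waves in a director field with rotational inertia, arXiv:math/0609189.
\bibitem{BZ} A. Bressan, Y. Zheng, Conservative solutions to a nonlinear variational wave equation, \emph{Comm. Math. Phys.} 266 (2006).
\bibitem{CW} Y. Cai, W. Wang, Global well-posedness for the three dimensional simplified inertial Ericksen--Leslie systems near equilibrium, arXiv:1801.01732.
\bibitem{CHL} G. Chen, T. Huang, W. Liu, Poiseuille flow of nematic liquid crystals via the full Ericksen--Leslie model, arXiv:1906.09658.
\bibitem{GHZ} R. T. Glassey, J. K. Hunter, Y. Zheng, Singularities of a variational wave equation, \emph{J. Differential Equations} 129 (1996).
\bibitem{Hi} K. Hidano, The global existence theorem for quasi-linear wave equations with multiple speeds, II, arXiv:1310.6523.
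\bibitem{Holm} D. D. Holm, Euler--Poincar\'e dynamics of perfect complex fluids, in \emph{Geometry, Mechanics, and Dynamics}, Springer, 2002.
\bibitem{Ho} L. H\"ormander, \emph{Lectures on Nonlinear Hyperbolic Differential Equations}, Springer, 1997.
\bibitem{HK} A. Hoshiga, H. Kubo, Global small amplitude solutions of nonlinear hyperbolic systems with a critical exponent under the null condition, \emph{SIAM J. Math. Anal.} 31 (2000).
\bibitem{HW} Y. Hu, G. Wang, Singularity for a multidimensional variational wave equation arising from nematic liquid crystals, arXiv:1910.08671.
\bibitem{HJLZ} J. Huang, N. Jiang, Y.-L. Luo, L. Zhao, Small data global regularity for 3-D Ericksen--Leslie's hyperbolic liquid crystal model without kinematic transport, arXiv:1812.08341.
\bibitem{HJZ} J. Huang, N. Jiang, L. Zhao, Almost global well-posedness of 2-D Ericksen--Leslie's hyperbolic liquid crystal model for small data, arXiv:2301.06235.
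\bibitem{HS} J. K. Hunter, R. Saxton, Dynamics of director fields, \emph{SIAM J. Appl. Math.} 51 (1991).
\bibitem{Ka} T. Kato, The Cauchy problem for quasi-linear symmetric hyperbolic systems, \emph{Arch. Rational Mech. Anal.} 58 (1975).
\bibitem{KS} S. Klainerman, T. C. Sideris, On almost global existence for nonrelativistic wave equations in 3D, \emph{Comm. Pure Appl. Math.} 49 (1996).
\bibitem{LWY} J. Li, I. Witt, H. Yin, On the blowup and lifespan of smooth solutions to a class of 2-D nonlinear wave equations with small initial data, arXiv:1110.0662.
\bibitem{Si} T. C. Sideris, Nonresonance and global existence of prestressed nonlinear elastic waves, \emph{Ann. of Math.} 151 (2000).
\bibitem{W} X. Wang, Global solution of 2D hyperbolic liquid crystal system for small initial data, arXiv preprint, March 2024.
\end{thebibliography}
\end{document}
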